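\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\let\epsilon=\varepsilon
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Sreg}{\Sigma_{\rm reg}}
\newcommand{\av}[1]{\left\| #1 \right\|_{\rm av}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Band inversions beyond the chiral limit]{Infinitely many band inversions for twisted bilayer graphene beyond the chiral limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

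\begin{abstract}
We investigate the Bistritzer--MacDonald Hamiltonian with a fixed ratio $0<\kappa\le1$ of $AA$ to $AB$ tunnelling and an in-plane magnetic field of any strength which respects the mirror symmetry. We show that the two middle bands cross at the $\Gamma$ point, and at every other point of the line $\Gamma M$, for an infinite sequence of twisting angles. This is proved for the standard potentials when $\kappa$ is small, and for every $\kappa$ after an arbitrarily small analytic change of the $AA$ potential. In the second case the net number of inversions up to the reciprocal angle $\alpha$ is, in the mean, asymptotic to $\alpha/\sqrt3$, whatever the ratio and the field. In the first case the same law holds with a relative error which vanishes as $\kappa\to0$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the small angle limit of the Bistritzer--MacDonald Hamiltonian \cite{BM} of twisted bilayer graphene (TBG). Its parameters are the reciprocal twisting angle $\alpha$, the ratio $\kappa=w_0/w_1$ of $AA$ to $AB$ tunnelling and, as in \cite{KPS,BZ}, an in-plane magnetic field $B$ -- see \eqref{eq:H}.

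In the chiral model, $\kappa=B=0$, of Tarnopolsky--Kruchkov--Vishwanath \cite{TKV}, $\alpha$ is magic exactly when the two middle bands meet at the $\Gamma$ point \cite{BEWZ}, \cite[Theorem 2]{Zw}. Becker--Zworski \cite{BZ} showed that a small field turns the flat band at a simple, non-degenerate magic $\alpha$ into a rapid motion of Dirac points, which sweep the line $\Gamma M$ and collide at $\Gamma$. They observed numerically that the motion repeats as $\alpha$ grows. For the physical values $\kappa\neq0$ flat bands are not expected, but the meeting at $\Gamma$ remains meaningful and is one of the signatures of a magic angle used in physics \cite{BSRL,Hej}. We ask whether it goes on recurring as the angle tends to zero, and at what rate. The answers are as follows.

\begin{itemize}
\item For the standard potentials and small $\kappa>0$, the middle bands cross at any prescribed point of $\Gamma M$ along a sequence $\alpha_n\to\infty$ which grows at most linearly (Theorem \ref{t:small}). The field need not be small.

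\item For every $0<\kappa\le1$ and a generic member of an explicit one-parameter family of potentials through the standard one, there is a quantization rule: the net number of inversions is $\alpha/\sqrt3+o(\alpha)$ in the mean (Theorem \ref{t:gen}). The constant depends neither on $\kappa$ nor on $B$.

\item The only obstruction to this rule is classical. The error is bounded by the symplectic area of the set of closed zero energy orbits with zero action (Theorem \ref{t:area}).
\end{itemize}

The rigorous results known to us for $\kappa\ne0$ which produce such special angles are perturbative in the $AA$ coupling. Becker et al \cite{BQTWY} proved that vanishing of the Dirac velocity persists near a simple, non-degenerate chiral magic angle; see also \cite{BZ2}, and Huang--Stubbs \cite{HS} for the fate of the flat band. We know of no earlier result giving infinitely many angles, or a law for them, when $\kappa\neq0$. The recent physics study \cite{NPGN} finds that the chiral spacing rule breaks down there. For the chiral model itself, which we do not treat, see \cite{WL} for the first real magic angle, \cite{BHZ} for infinitely many complex ones, and \cite{DZZ,Zw} for the spacing problem.

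Our method does not perturb off the chiral model. We count inversions by a spectral flow which is equivariant under the mirror symmetry. Its relation to spectral asymmetry goes back to Atiyah--Patodi--Singer \cite{APS}, and asymptotics for large couplings were studied by Taubes \cite{Ta} and Dai--Li \cite{DL}. Here the main term comes from the mirror line, where $AA$ tunnelling only shifts the momentum. It has the same size as the remainder in the sharp Weyl law, and to see it we adapt the ideas of Duistermaat--Guillemin \cite{DG}, Ivrii \cite{Iv} and Petkov--Popov \cite{PP}. Two new difficulties arise: the energy surface is always singular, and non-periodicity of the flow is not known. We overcome the first by a wave packet estimate and the second by averaging in $\alpha$.

The plan is as follows. The results are stated in \S\ref{s:results} and the classical Hamiltonian is analysed in \S\ref{s:class}. In \S\ref{s:packets} we prove trace estimates which hold up to the singular points. The spectral flow is computed in \S\ref{s:flow}, and \S\ref{s:proofs} contains the proofs of the theorems.

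\section{The Hamiltonian and its band inversions}\label{s:results}

We identify $\RR^2$ with $\CC$, so that $\bar x=(x_1,-x_2)$, and put $\omega=e^{2\pi i/3}$, $q_\ell=i\omega^\ell$,
\[
U(x)=\sum_{\ell=0}^2\omega^\ell e^{i\langle q_\ell,x\rangle},\quad
V(x)=\sum_{\ell=0}^2e^{i\langle q_\ell,x\rangle},\quad
V_\epsilon=e^{i\epsilon\chi}V,\quad \chi:=\Im V^3 .
\]
The standard potentials correspond to $\epsilon=0$, and $V_\epsilon$ has all the symmetries of $V$. With Pauli matrices $\sigma_j$ acting on the sublattice index and $\tau_j$ on the layer index,
\begin{equation}\label{eq:H}
\begin{gathered}
H=H(\alpha)=\sigma_1D_{x_1}+\sigma_2D_{x_2}+B\sigma_2\tau_3+\alpha\mathcal V(x),\\
\mathcal V=\begin{pmatrix}0&T\\T^*&0\end{pmatrix},\qquad
T(x)=\begin{pmatrix}\kappa V_\epsilon(x)&\overline{U(-x)}\\U(x)&\kappa V_\epsilon(x)\end{pmatrix}.
\end{gathered}
\end{equation}
For $B=\epsilon=0$ this is the Hamiltonian of \cite[\S2]{Zw}, with $\lambda=\kappa\alpha$ there. Real $B$ corresponds to real $B$ in \cite{BZ}. Throughout,
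\[
0<\kappa\le1,\qquad|\epsilon|<\tfrac1{54},\qquad B\in\RR .
\]

The moir\'e lattice $\Lambda$ is generated by $(4\pi/\sqrt3,0)$ and $(2\pi/\sqrt3,2\pi/3)$, and its dual by the vectors $q_\ell-q_0$. We put $X=\RR^2/\Lambda$ and let $H$ act on
\[
L^2_k=\{u\in L^2_{\rm loc}(\RR^2;\CC^4):u(x+\gamma)=e^{ik\gamma_1}e^{-i\langle q_0,\gamma\rangle\tau_3}u(x),\ \gamma\in\Lambda\},\quad k\in\RR .
\]
These are the quasi-momenta on the line through $\Gamma$ ($k=0$) and $M$ ($k=\sqrt3/2$). Since $T(\bar x)=\sigma_1T(x)^*\sigma_1$ and $T(-x)=T(x)^*$, the involutions
\[
\mathscr Mu(x)=\sigma_1\tau_1u(\bar x),\qquad\mathscr Su(x)=\tau_2u(-x)
\]
satisfy $\mathscr MH=H\mathscr M$ and $\mathscr SH=-H\mathscr S$. Also, $\mathscr M:L^2_k\to L^2_k$ and $\mathscr S:L^2_k\to L^2_{-k}$.

Let $E_j(\alpha,k)$, $j\in\ZZ\setminus\{0\}$, be the eigenvalues of $H$ on $L^2_k$, and $E_j^\pm(\alpha,k)$ the eigenvalues on $\ker(\mathscr M\mp1)$. At $\alpha=0$ each of the two restrictions is equivalent to the Dirac operator of one layer. We can therefore take the three sequences to be non-decreasing in $j$, continuous in $(\alpha,k)$, and odd in $j$ at $\alpha=0$. The {\em middle bands} are $E_{\pm1}$. Because of $\mathscr S$, we have $E_{-j}(\alpha,0)=-E_j(\alpha,0)$ for all $\alpha$.

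For a function $\phi$ equal to $\sgn$ outside a compact set, put
\begin{equation}\label{eq:S}
S(\phi)=\sum_j(\phi(E_j)-\sgn j),\qquad S^\pm(\phi)=\sum_j(\phi(E_j^\pm)-\sgn j).
\end{equation}
Then $S=S^++S^-$, since the difference is an integer which is independent of $\phi$, continuous in $\alpha$, and zero at $\alpha=0$. It follows that, for $n\ge1$,
\begin{equation}\label{eq:touch}
E^+_{-n}=E^-_n=E\ \Longrightarrow\ E_{-1}=E_1=E .
\end{equation}
Indeed, $\phi=1_{(E,\infty)}-1_{(-\infty,E]}$ gives $S(\phi)\le2(n-1)-2n<0$, so that $E_1\le E$. In the same way $E_{-1}\ge E$.

Thus the middle bands meet, with eigenfunctions of opposite parity, at
\[
\alpha_n(k):=\inf\{\alpha\ge0:E^+_{-n}(\alpha,k)=E^-_n(\alpha,k)\},
\]
provided that this number is finite. As $|E_j^\pm(\alpha,k)-E_j^\pm(0,k)|\le C\alpha$, we have $\alpha_n(k)\to\infty$. The {\em net number of band inversions} is
\[
N(\alpha,k):=\#\{n\ge1:E^+_{-n}>E^-_n\}-\#\{n\ge1:E^-_{-n}>E^+_n\}.
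\]
It is locally constant where $E_{-1}<E_1$, and counts the even states which have passed from the lower to the upper bands. For functions of $\alpha$ we use the seminorm
\[
\av{b}:=\limsup_{|I|\to\infty}\Big|\frac1{|I|}\int_Ib(\alpha)\,d\alpha\Big|,\qquad I\subset[1,\infty)\text{ an interval}.
\]

\begin{theo}\label{t:small}
Let $\epsilon=0$. For every $\delta>0$ there is $\kappa_0>0$ such that, for $0<\kappa<\kappa_0$ and all $B,k\in\RR$, the numbers $\alpha_n(k)$ are all finite and
\[
\limsup_{n\to\infty}\frac{\alpha_n(k)}n\le\sqrt3+\delta,\qquad
\av{\frac{N(\alpha,k)}\alpha-\frac1{\sqrt3}}\le\delta .
\]
In particular, $E_{\pm1}(\alpha,0)=0$ for infinitely many $\alpha>0$.
\end{theo}

\begin{theo}\label{t:gen}
Let $0<\kappa\le1$. For all but countably many $\epsilon\in(-\frac1{54},\frac1{54})$, and all $B,k\in\RR$, the numbers $\alpha_n(k)$ are all finite and
\begin{equation}\label{eq:law}
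\limsup_{n\to\infty}\frac{\alpha_n(k)}n\le\sqrt3,\qquad
\lim_{|I|\to\infty}\frac1{|I|}\int_I\frac{N(\alpha,k)}\alpha\,d\alpha=\frac1{\sqrt3}.
\end{equation}
\end{theo}

Both theorems come from one estimate. On $T^*X$, with points $\rho=(x,\xi)$, let
\[
p=\sigma_1\xi_1+\sigma_2\xi_2+\mathcal V(x),\qquad F=\det p,\qquad\Sigma=F^{-1}(0),\qquad\Sreg=\Sigma\cap\{dF\ne0\},
\]
and let $\nu=\delta(F)\,d\rho$ be the Liouville measure on $\Sreg$. Denote by $\mathcal Z\subset\Sreg$ the union of those closed orbits of the Hamilton vector field $H_F$ for which $\oint\xi\,dx=0$, and by $t_F$ the primitive period. The symplectic area of the set of these orbits is
\[
\mathfrak a(\kappa,\epsilon):=\int_{\mathcal Z}\frac{d\nu}{t_F}.
\]

\begin{theo}\label{t:area}
There is an absolute constant $C_0$ such that, for all $\kappa,\epsilon,B,k$ as above,
\[
\av{\frac{N(\alpha,k)}\alpha-\frac1{\sqrt3}}\le C_0\,\mathfrak a(\kappa,\epsilon).
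\]
\end{theo}

\noindent{\bf Remarks.}
1. The constant is an action integral over the edge of the moir\'e hexagon which joins the $AB$ and $BA$ points on the $x_1$-axis:
\[
\frac1{\sqrt3}=\frac1{2\pi}\int_{\rm edge}\sqrt{U(x)U(-x)}\,dx_1 .
\]
The spacing found numerically in the chiral model is about $1.515$ \cite{Zw}, rather than $\sqrt3$. This suggests that the limits $\kappa\to0$ and $\alpha\to\infty$ do not commute.

\noindent
2. We do not prove that $\epsilon=0$ is a good value in Theorem \ref{t:gen}. For the standard potentials and a given $\kappa$, say $0.7$ or $1$, Theorem \ref{t:area} only reduces \eqref{eq:law} to the classical statement $\nu(\mathcal Z)=0$. Small values of $\kappa$ are, however, natural at small angles, where relaxation suppresses $AA$ tunnelling \cite{Carr}.

\noindent
3. For $\kappa\neq0$ the various notions of a magic angle are no longer equivalent. Our results concern the meeting of the middle bands. They make no claim about the width of these bands or about the Dirac velocity.

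\section{The classical Hamiltonian}\label{s:class}

\subsection{The energy surface}
We write
\[
\zeta=\xi_1+i\xi_2,\quad W=U(x)U(-x),\quad\beta=\kappa^2|V|^2,\quad
Y=\overline{V_\epsilon}^{\,2}\,U(x)\overline{U(-x)},\quad d=|\det T| .
\]
With $Z=\sigma_1\xi_1+\sigma_2\xi_2$, the Schur complement formula gives $F=|\zeta|^4-\tr(ZT^*ZT)+d^2$, that is,
\begin{equation}\label{eq:F}
F=|\zeta|^4-2\Re(\bar\zeta^2W)-2\beta|\zeta|^2+d^2,\qquad d^2=\beta^2+|W|^2-2\kappa^2\Re Y .
\end{equation}
In polar coordinates $\zeta=re^{i\theta}$,
\begin{equation}\label{eq:polar}
F=(r^2-Q)^2+d^2-Q^2,\qquad Q=\beta+\Re(e^{-2i\theta}W).
\end{equation}
The set $\Sigma$ is compact, and $F(\bar\rho)=F(\rho)$, where $\bar\rho:=(\bar x,\bar\xi)$.

The three exponentials in $V$ have product $1$. Hence $U(x)\overline{U(-x)}=V^2-3\bar V$ and
\[
Y=e^{-2i\epsilon\chi}Y_0,\quad Y_0=|V|^4-3\bar V^3,\quad\Im Y_0=3\chi,\quad|Y|=|V|^2|W|\le81 .
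\]
If $\Theta=\arg Y_0$, then $\arg Y=\Theta-c\sin\Theta$ with $|c|\le54|\epsilon|<1$. Consequently $\Im Y$ has the same sign as $\chi$, and
\begin{equation}\label{eq:mono}
\partial_\epsilon F=-4\kappa^2\chi\Im Y\le0,\qquad\text{with strict inequality where }\chi\ne0 .
\end{equation}
The part of $\Sigma$ lying over $\{\chi=0\}$ is an analytic set of dimension at most $2$, and is therefore $\nu$-null.

On the axis $x_2=0$, with $t=\sqrt3x_1/2$, we have $\chi=0$, $V=1+2\cos t$, and
\begin{equation}\label{eq:axis}
U(\pm x)=a\pm c,\quad a=1-\cos t,\quad c=\sqrt3\sin t,\quad W=a^2-c^2=V(V-3).
\end{equation}
If also $\xi_2=0$, then $p=\xi_1\sigma_1+\kappa V\tau_1+a\sigma_1\tau_1+c\sigma_2\tau_2$. This matrix commutes with $\sigma_1\tau_1$, and on the subspace $\sigma_1\tau_1=\pm1$ its two eigenvalues are
\begin{equation}\label{eq:eig}
\pm a+\sqrt{(\xi_1\pm\kappa V)^2+c^2},\qquad\pm a-\sqrt{(\xi_1\pm\kappa V)^2+c^2}.
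\end{equation}
In particular,
\begin{equation}\label{eq:Fpm}
F|_{x_2=\xi_2=0}=F_+F_-,\qquad F_\pm=(\xi_1\pm\kappa V)^2-W .
\end{equation}

\begin{lemm}\label{l:sing}
The analytic set $\Sigma\setminus\Sreg$ has dimension at most $1$. At each of its points the Hessian of $F$ is positive definite on some $2$-plane. The orbits of $H_F$ in $\Sreg$, lifted to $T^*\RR^2$, have uniformly bounded diameter.
\end{lemm}

\begin{proof}
Suppose first that $W(x)\ne0$. We claim that $d\neq\beta-|W|$. Otherwise $\beta\ge|W|$ and $Y>0$, so $\chi=0$. If $v\in[-3,3]$ is the real cube root of $V^3$, then $Y=v^3(v-3)>0$. This forces $v<0$ and $|W|=v^2+3|v|>\beta$, a contradiction. As $d\ge|\beta-|W||$, we also get $d>0$.

By \eqref{eq:polar}, the equations $F=0$, $d_\xi F=0$ now imply $r^2=Q=d=\beta+|W|$. Hence $Y<0$ and $\chi=0$. There are two such points over $x$, and they are non-degenerate minima of $F(x,\cdot)$. Conversely, let $Y(x)<0$. Near $x$ the minimum of $F$ over the fibre is non-degenerate and equals $-2\kappa^2(|Y|+\Re Y)$, which has the maximal value $0$ at $x$. So all points of $\Sigma$ over $x$ are critical.

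Since $|W|=|V^2-3\bar V|$, the zeros of $W$ are the zeros of $V$ (the $AB$ and $BA$ points) and the points of $\Lambda$, where $|V|=3$ (the $AA$ points). At a zero $x_S$ of $V$ the three exponentials are proportional to $\omega^{\pm\ell}$, so $dV$ is invertible. The only point of $\Sigma$ over $x_S$ is $\xi=0$. It is critical, and $F(x,0)=9|V|^2+\mathcal O(|x-x_S|^3)$ has a positive definite Hessian.

Near $x=0$ we have $U=\frac32(x_1+ix_2)+\mathcal O(|x|^2)$ and $Y=-\frac{81}4|x|^2+\mathcal O(|x|^3)$. The points of $\Sigma$ over $0$ form the circle $|\xi|=3\kappa$, and up to third order in the distance from it
\[
F=(|\xi|^2-9\kappa^2)^2+9\langle x,\xi\rangle^2 .
\]
This proves the first two statements.

By \eqref{eq:axis}, $Y=V^3(V-3)\le0$ on the segment $|t|\le2\pi/3$ of the axis. Since $Y$ is invariant under $\Lambda$ and under rotation by $2\pi/3$, no point of $\Sreg$ lies over the images of this segment. These images cut the plane into rhombi, and each orbit stays over one of them.
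\end{proof}

\subsection{Volume estimates}
Write $\rho^\perp=(x_2,\xi_2)$. Let $v(\mu,r)$ be the volume of the set $\{|F|\le\mu,\ |\rho^\perp|\le r\}$ in the cylinder $\mathcal C:=\RR^4/(4\pi/\sqrt3,0,0,0)\ZZ$. The strip $|x_2|\le\pi/3$ in $\mathcal C$ is a fundamental domain for $T^*X$.

\begin{lemm}\label{l:vol}
For $\mu>0$ we have $\vol_{T^*X}\{|F|\le\mu\}\le C\mu$. The measure $\nu$ is finite, and $(2\mu)^{-1}1_{|F|\le\mu}\,d\rho\to\nu$ weakly as $\mu\to0$. For all $\mu,r>0$,
\begin{equation}\label{eq:vol}
v(\mu,r)\le C\min(\mu r^{5/4},\mu^{1/4}r^2).
\end{equation}
\end{lemm}

\begin{proof}
We use the following fact. If $G''\ge c>0$ on a compact convex set in the plane, then the part of this set where $|G|\le\mu$ has area at most $4\pi\mu/c$. Indeed, $\partial_rG\ge cr$ in polar coordinates centred at the minimum.

Near a singular point of $\Sigma$, apply this on the planes parallel to the one in Lemma \ref{l:sing}. That gives the bound $C\mu$, which is clear near regular points and for large $\mu$. The projection of the singular set along these planes has zero area. So small neighbourhoods of the singular set contribute an arbitrarily small multiple of $\mu$, and the statements about $\nu$ follow.

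The bound $C\mu^{1/4}r^2$ holds because $F$ is a monic quartic in $\xi_1$. It remains to show that $v\le C\mu r^{5/4}$, and by the bounds already proved we may assume that $\mu$ and $r$ are small. By \eqref{eq:Fpm} and the mirror symmetry, $F=F_+F_-+\mathcal O(|\rho^\perp|^2)$. If $\mu\ge r^2$, this gives
\[
v(\mu,r)\le r^2\mu^{-1}v(C\mu,\sqrt{C\mu}),
\]
and $r^2\mu^{5/8}\le\mu r^{5/4}$. It is therefore enough to treat the case $\mu\le r^2$. We work near a zero of $F_+F_-$.

Suppose that only one of $F_\pm$ vanishes. If its differential is non-zero, we get the bound $C\mu r^2$. If its differential is zero, then $W=\partial_{x_1}W=0$ and $x_1=0$. In that case $F$ is strictly convex in $(x_1,\xi_1)$, and we get $C\mu r^2$ again.

Suppose that both vanish. Since $F_+-F_-=4\kappa\xi_1V$, either $V=0$, or $\xi_1=0$ and $(1-\kappa^2)V=3$. The latter is impossible, so we are at a point $(x_S,0)$, near which $F$ is strictly convex in $x$. The region $|\xi_1|\le r^{1/4}$ contributes at most $C\mu\cdot r\cdot r^{1/4}$.

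In the region $|\xi_1|\ge r^{1/4}$, we use $|F_+F_-|\le Cr^2$ to see that one of $F_\pm$ is $\mathcal O(r)$. Then $|V(x_1,0)|\simeq\xi_1^2$, so the other has modulus at least $cr^{3/4}$. As $\partial_{x_1}F_\pm\ne0$ at $(x_S,0)$, we obtain $|\partial_{x_1}F|\ge cr^{3/4}$. By convexity in $x_1$, this region contributes at most $C\mu r^{-3/4}r^2$.
\end{proof}

\subsection{The flow}
We have $dF=\tr(\adj p\;dp)$, where $\adj$ denotes the adjugate matrix. Hence, near $\Sreg$, $p$ has a simple eigenvalue $\lambda$ vanishing on $\Sigma$, and $F=e\lambda$ with $e\ne0$. Let $\Phi_t$ be the Hamilton flow of $\lambda$, and let $\mathcal L=|e|\nu$ be its Liouville measure.

The flow of $H_F=eH_\lambda$ is complete on $\Sreg$ and preserves the finite measure $\nu$. By Poincar\'e recurrence, $\Phi_t(\rho)$ is defined for all $t\in\RR$ for almost every $\rho\in\Sreg$.

Let $t_\lambda$ be the primitive period of $\Phi_t$ on $\mathcal Z$, and put $t_\lambda=\infty$ elsewhere. On $\mathcal Z$, $t_\lambda/t_F$ is the average of $|e|$ over the $H_F$-orbit. Therefore
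\begin{equation}\label{eq:area}
\mathfrak a=\int_{\Sreg}t_\lambda^{-1}\,d\mathcal L .
\end{equation}

\section{Trace estimates}\label{s:packets}

We put $h=1/\alpha\le1$ and $P=hH$. This is a semiclassical differential operator with principal symbol $p$, and the field $B$ enters only at the next order. Traces are taken on $L^2_k$. The constants in this section are uniform in $k$. For semiclassical calculus we refer to \cite{DS,Zbook}.

\subsection{Wave packets}
A {\em packet} at $\rho=(y,\eta)$ is a function
\[
\psi^\phi_\rho(x)=h^{-1/2}e^{i\langle\eta,x-y\rangle/h}\phi((x-y)/\sqrt h),
\]
extended to an element of $L^2_k$. The profile $\phi$ is supported in the unit disc and ranges over a bounded set of $C^\infty$.

Fix a scalar profile $\phi_0$ of norm one. Let $\psi_{\rho,j}$, $1\le j\le4$, have as profile $\phi_0$ times the $j$th basis vector of $\CC^4$. By Plancherel's theorem,
\begin{equation}\label{eq:res}
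I=(2\pi h)^{-2}\sum_j\int_{T^*X}\langle\,\cdot\,,\psi_{\rho,j}\rangle\,\psi_{\rho,j}\,d\rho .
\end{equation}
Functional calculus \cite[Chapter 8]{DS} shows that $1_{[-1,1]}(P)\psi_\rho=\mathcal O(h^\infty|\eta|^{-\infty})$ when $|\eta|\ge C_1$, with $C_1$ large. Such packets are negligible below, and we only consider $|\eta|\le C_1$.

For $h\le\mu\le1$ define
\[
R=(P/\mu+i)^{-1},\qquad\Delta(\rho)=\mu+\sqrt h\,|\nabla F(\rho)|,\qquad w(\rho)=\frac{\mu\Delta}{F^2+\Delta^2}.
\]
The next lemma needs no assumption on the multiplicities of the eigenvalues of $p$. Its proof transports a packet with a frozen profile, as in Heller \cite{He}.

\begin{lemm}\label{l:packet}
For every packet $\psi$ at $\rho$ we have $\|R\psi\|^2\le Cw(\rho)$. Moreover,
\begin{equation}\label{eq:smooth}
w(\rho)\le C\int_{\RR^4}\langle F(\rho+\sqrt h\,v)/\mu\rangle^{-5/4}\langle v\rangle^{-9/2}\,dv .
\end{equation}
\end{lemm}

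\begin{proof}
Put $\|u\|_\mu^2=\|u\|^2+\mu^{-2}\|Pu\|^2$. We need to show that $|\langle u,\psi\rangle|^2\le Cw\|u\|_\mu^2$.

The differential operator $\mathcal F=P\circ(\adj p)^w(x,hD)$ has the scalar principal symbol $F$. In what follows, primes denote other packets at the same point. On the one hand $\mathcal F\psi=P\psi'$. On the other hand, by Taylor's formula,
\begin{equation}\label{eq:taylor}
\mathcal F\psi_\rho^\phi=F(\rho)\psi^\phi_\rho+\sqrt h\,\psi_\rho^{\ell\phi}+h\psi'',\qquad
\ell=\langle\partial_xF(\rho),x\rangle+\langle\partial_\xi F(\rho),D_x\rangle .
\end{equation}

Let $\rho_s=(y_s,\eta_s)=\exp(sH_F)\rho$ and $\psi_s=e^{i\vartheta(s)/h}\psi^\phi_{\rho_s}$, where $\dot\vartheta=\langle\eta_s,\dot y_s\rangle-F(\rho)$ and $\vartheta(0)=0$. The first two terms in \eqref{eq:taylor} cancel against $hD_s\psi_s$, so that $(hD_s+\mathcal F)\psi_s=h\psi_s''$. Thus $b(s)=\langle u,\psi_s\rangle$ satisfies
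\[
|b'(s)|\le h^{-1}|\langle Pu,\psi'_s\rangle|+|\langle u,\psi''_s\rangle| .
\]

For $0\le s,s'\le s_0$, with $s_0$ a small constant, $|\rho_s-\rho_{s'}|\ge\frac12|\nabla F(\rho)||s-s'|$. The inner product of packets at $\rho$ and $\rho'$ is $\mathcal O(\langle|\rho-\rho'|/\sqrt h\rangle^{-2})$. Schur's test then gives, for each of our three families of packets,
\[
\int_0^{s_0}|\langle v,\psi_s\rangle|^2ds\le C\sqrt h\,|\nabla F(\rho)|^{-1}\|v\|^2 .
\]
With $s_1=s_0h/\mu$ we obtain
\[
|b(0)|^2\le\frac2{s_1}\int_0^{s_1}|b|^2ds+2s_1\int_0^{s_1}|b'|^2ds\le\frac{C\mu}{\sqrt h\,|\nabla F(\rho)|}\|u\|^2_\mu .
\]
Together with the trivial bound, this gives $|\langle u,\psi\rangle|^2\le C\mu\Delta^{-1}\|u\|_\mu^2$ for all packets at $\rho$. Finally, \eqref{eq:taylor} shows that $F(\rho)\psi=P\psi'+\Delta\psi'''$. Hence
\[
|F(\rho)|\,|\langle u,\psi\rangle|\le C(\mu+\sqrt{\mu\Delta})\|u\|_\mu\le C\sqrt{\mu\Delta}\,\|u\|_\mu ,
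\]
and the first claim follows.

To prove \eqref{eq:smooth}, put $K=1+|F(\rho)|/\Delta$ and $L=\Delta/\mu$, so that $w\le2K^{-2}L^{-1}$. If $L\le2K$, the ball $|v|\le1$ contributes at least $c(KL)^{-5/4}\ge c'K^{-2}L^{-1}$ to the integral.

If $L>2K$, then $\sqrt h|\nabla F(\rho)|\ge\Delta/2$ and $K\sqrt h\le C$. The set
\[
\{|v|\le4K:\ |F(\rho)+\sqrt h\langle\nabla F(\rho),v\rangle|\le K^2\mu\}
\]
has volume at least $cK^5/L$. On it $|F(\rho+\sqrt hv)|\le CK^2\mu$, so the integrand is at least $cK^{-7}$.
\end{proof}

\begin{prop}\label{p:wegner}
We have $\tr1_{[-m,m]}(H)\le Cm(\alpha+m)$ for $m\ge1$. Suppose that $m\geq1$ is fixed and $G$ is a function of $H$ and $\mathscr M$ with $|G|\le1_{[-m,m]}(H)$. If $a\in C^\infty(T^*X)$ is non-negative and constant outside a compact set, then
\begin{equation}\label{eq:wegner}
\limsup_{h\to0}h\,|\tr(G\,a^w(x,hD))|\le Cm\int a\,d\nu .
\end{equation}
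\end{prop}

\begin{proof}
For $m\ge\alpha$ the first bound follows by comparison with the free Dirac operator. For $m\le\alpha$ take $\mu=mh$. Then \eqref{eq:res} and Lemmas \ref{l:vol} and \ref{l:packet} bound the trace by $Ch^{-2}\int w\le Ch^{-2}\mu$.

Inserting $a(\rho)$ under the integral in \eqref{eq:res} produces an operator which differs from $a^w$ by $\mathcal O(\sqrt h)$ in norm. Hence $h|\tr(Ga^w)|\le Ch^{-1}\int aw+o(1)$. By Lemma \ref{l:vol}, $\mu^{-1}\langle F/\mu\rangle^{-5/4}d\rho$ converges weakly to a multiple of $\nu$. So \eqref{eq:smooth} gives \eqref{eq:wegner}.
\end{proof}

\subsection{Traces with the mirror}
Inserting $\mathscr M$ improves the bound $Cm\alpha$ by more than a factor of $m$.

\begin{prop}\label{p:mirror}
For $g\in C_c^\infty([-1,1])$ and $1\le m\le\alpha$,
\[
|\tr(\mathscr Mg(H/m))|\le C\alpha\big(m^{-1/4}+(m/\alpha)^{1/4}\big).
\]
\end{prop}

\begin{proof}
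Put $\mu=mh$, $G=g(P/\mu)$ and $r=m^{-1}+\sqrt h$. Let $Z$ be either $hD_{x_2}$ or $e^{i\langle q_0-q_1,x\rangle}$, and let $z$ be its symbol. For $j\ge1$ we have $\ad_Z^j(P/\mu)=\mathcal O(h^j/\mu)=\mathcal O(m^{-j})$. In the Helffer--Sj\"ostrand formula for $\ad^j_ZG$, each term begins and ends with a resolvent of $P/\mu$. It follows that
\[
\ad_Z^jG=R^*\,\mathcal O_{L^2\to L^2}(m^{-j})\,R,\qquad j\ge0 .
\]

Note that $\mathscr M\psi_{\rho,j}$ is a packet at $\bar\rho$, and that $w(\bar\rho)=w(\rho)$. We apply three times the identity
\[
(z(\bar\rho)-z(\rho))G=[Z,G]-(Z-z(\bar\rho))G+G(Z-z(\rho)).
\]
The operator $Z-z(\rho)$ and its adjoint take packets at $\rho$ to $\sqrt h$ times such packets. By Lemma \ref{l:packet},
\[
(r+|z(\bar\rho)-z(\rho)|)^3\,|\langle G\psi_{\rho,j},\mathscr M\psi_{\rho,j}\rangle|\le Cr^3w(\rho).
\]
The two choices of $Z$ give $|z(\bar\rho)-z(\rho)|=2|\xi_2|$ and $2|\sin(3x_2/2)|$. On the strip $|x_2|\le\pi/3$ these control $|\rho^\perp|$. Therefore \eqref{eq:res} and \eqref{eq:smooth} give
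\[
|\tr(\mathscr MG)|\le Ch^{-2}\int_{\mathcal C}\langle F/\mu\rangle^{-5/4}\langle\rho^\perp/r\rangle^{-5/2}\,d\rho+\mathcal O(h^\infty).
\]
Here we used that $r\ge\sqrt h$, so that convolution with $h^{-2}\langle\rho/\sqrt h\rangle^{-9/2}$ changes the weight $\langle\rho^\perp/r\rangle^{-5/2}$ by at most a constant factor.

A dyadic summation of \eqref{eq:vol} bounds the integral by $C\min(\mu r^{5/4},\mu^{1/4}r^2)$. If $m^{-1}\ge\sqrt h$, the first expression is at most $Chm^{-1/4}$. Otherwise the second is at most $Ch\mu^{1/4}$.
\end{proof}

\subsection{Regular points}\label{s:reg}
Near a point of $\Sreg$ we use two standard facts.

First, a microlocally unitary pseudodifferential operator conjugates $P$, modulo $\mathcal O(h^\infty)$, to a block diagonal operator. One block is scalar, with principal symbol $\lambda$, and the other is elliptic \cite{BG,Iv}.

Second, the propagator of the scalar block is, for bounded times, a Fourier integral operator associated with $\Phi_t$. Its phase is independent of $h$, and its amplitude has an expansion in powers of $h$ \cite[Chapter 10]{DS}, \cite[Chapter 10]{Zbook}.

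\begin{lemm}\label{l:long}
Suppose that $\rho_0\in\Sreg$ has a complete $\Phi_t$-orbit, $\bar\rho_0\ne\rho_0$, and $0<2t_0<t_\lambda(\rho_0)$. Then $\rho_0$ has a neighbourhood $\Omega$ with the following property. If $a\in C_c^\infty(\Omega;\RR)$, $A=a^w$, and $\hat g\in C_c^\infty([-t_0,t_0])$, then
\[
\av{h\tr(\mathscr Mg(H)A^2)}=0,\qquad
\av{h\tr(g(H)A^2)-\frac1{4\pi^2}\int g\int a^2\,d\mathcal L}=0 .
\]
\end{lemm}

\begin{proof}
Both traces are $\mathcal O(1/h)$ by Proposition \ref{p:wegner}. Write $g(H)=(2\pi)^{-1}\int\hat g(-t)e^{-itP/h}dt$. The elliptic block contributes $\mathcal O(h^\infty)$, since $g$ decays rapidly.

In the second trace, we cut $\hat g$ into a part supported close to $t=0$ and a part vanishing near $t=0$. For the first part, the local Weyl law \cite[Chapter 10]{DS} shows that $h$ times the trace converges to $(2\pi)^{-2}\int g\int a^2d\mathcal L$.

Up to $\mathcal O(h^\infty)$, what remains of either trace is a finite sum of integrals
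\[
\int e^{i\alpha\varphi(\vartheta)}c(\vartheta,\alpha)\,d\vartheta,
\]
where $c$ is compactly supported in $\vartheta$ and is a symbol in $\alpha$. The critical points of $\varphi$ correspond to pairs $(t,\rho)\in[-t_0,t_0]\times(\Omega\cap\Sigma)$ with the following property. For the first trace, $\Phi_t\rho=\bar\rho$. For the second, $\Phi_t\rho=\rho$ and $t$ is bounded away from $0$. The critical value is the action $\int\xi\,dx$ of the trajectory.

For $\rho=\rho_0$ this action cannot vanish. If it did, the mirror symmetry would give a closed orbit of zero action and period $2|t|\in(0,2t_0]$, contrary to $2t_0<t_\lambda(\rho_0)$. By compactness, if $\Omega$ is small, all critical values have modulus at least some $c_0>0$.

Away from the critical points, integration by parts in $\vartheta$ gives $\mathcal O(\alpha^{-\infty})$. Near them we integrate by parts in $\alpha$. Let $b(\alpha)$ be $h$ times the remaining part of the trace, extended by $0$ to $\alpha<1$. We find that $\phi*b(\alpha)\to0$ as $\alpha\to\infty$, whenever $\hat\phi\in C_c^\infty((-c_0/2,c_0/2))$. Take $\int\phi=1$. Since $b$ is bounded, $\int_I(b-\phi*b)$ is bounded uniformly in $I$, and hence $\av b=0$.
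\end{proof}

The last estimate allows us to move away from the $\Gamma$ point.

\begin{lemm}\label{l:current}
If $0\le g\in C_c^\infty(\RR)$, then $h\tr(\sigma_1g(H))\to0$ as $h\to0$.
\end{lemm}

\begin{proof}
The positive operators $hg(H)$ have bounded traces and are microlocalized in a compact set. Along a subsequence of any sequence $h\to0$, they have a matrix valued semiclassical measure $\mathfrak m$:
\[
h\tr(b^wg(H))\to\int\tr(b\,d\mathfrak m).
\]
By \eqref{eq:wegner}, $m:=\tr\mathfrak m\le C\nu$. In particular, $m$ is carried by $\Sreg$. Since $Pg(H)=\mathcal O(h)g(H)^{1/2}$, we have $p\,\mathfrak m=0$. Thus $\mathfrak m=\Pi m$, where $\Pi$ is the orthogonal projection onto $\ker p$.

Let $A$ be equal to ${\rm diag}(a^w,0)$ in the block diagonal form above. Dividing the identity $\tr([P,A]\,hg(H))=0$ by $h$ and passing to the limit gives $\int H_\lambda a\,dm=0$. As almost every orbit is complete, $m$ is invariant under $\Phi_t$.

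Finally, $\tr(\sigma_1\Pi)=\partial_{\xi_1}\lambda=\dot x_1$. For every $t>0$,
\[
\int\tr(\sigma_1\,d\mathfrak m)=\frac1t\int\Big(\int_0^t\dot x_1(\Phi_s\rho)\,ds\Big)dm(\rho)=\mathcal O(1/t),
\]
because the orbits are bounded by Lemma \ref{l:sing}. So the limit is $0$.
\end{proof}

\section{Spectral flow}\label{s:flow}

Fix an odd, non-decreasing $f\in C^\infty(\RR)$ which equals $\sgn$ outside $[-1,1]$. With $\sgn0=0$ and the notation of \eqref{eq:S}, put
\[
f_m=f(\cdot/m),\qquad\varphi_m=\sgn-f_m,\qquad n_\pm=\tfrac12S^\pm(\sgn).
\]
The numbers $n_\pm$ are the spectral flows through $0$ in the even and odd sectors. We have
\begin{equation}\label{eq:split}
\begin{gathered}
2(n_+-n_-)=J(m)+\tr(\mathscr M\varphi_m(H)),\qquad J(m):=S^+(f_m)-S^-(f_m),\\
2(n_++n_-)=S(f_m)+\tr\varphi_m(H).
\end{gathered}
\end{equation}

\begin{prop}\label{p:main}
For $m\ge1$, $\ \limsup_{\alpha\to\infty}|J(m)/\alpha-4/\sqrt3|\le Cm^{-1/4}$.
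\end{prop}

\begin{proof}
Let $0<\delta<1$ and $g(y)=yf'(y)$. For large $\alpha$, Proposition \ref{p:mirror} gives
\begin{equation}\label{eq:dyadic}
|J(m)-J(\delta\alpha)|=\Big|\int_m^{\delta\alpha}\tr(\mathscr Mg(H/n))\frac{dn}n\Big|\le C\alpha(m^{-1/4}+\delta^{1/4}).
\end{equation}

For fixed $n$, the quantity $J(n)$ vanishes at $\alpha=0$, and its derivative in $\alpha$ is $\tr(\mathscr M\mathcal Vf_n'(H))$. Hence
\[
J(\delta\alpha)=\int_0^1\tr(\mathscr M\mathcal Vf'_\delta(P_s))\,ds,\qquad P_s=hH(s\alpha).
\]
The operator $\mathcal Vf_\delta'(P_s)$ is pseudodifferential and compactly microlocalized. Its principal symbol is $\mathcal Vf'_\delta(p_s)$, where $p_s=\sigma_1\xi_1+\sigma_2\xi_2+s\mathcal V$.

The fixed set of $x\mapsto\bar x$ in $X$ is the single circle $x_2=0$, of length $4\pi/\sqrt3$. For a compactly supported symbol $b$, stationary phase in $(x_2,\xi_2)$ gives
\[
\tr(\mathscr Mb^w)=\frac1{4\pi h}\int_{\rho^\perp=0}\tr(\sigma_1\tau_1b)\,dx_1d\xi_1+\mathcal O(1).
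\]
On $\rho^\perp=0$ the matrix $\sigma_1\tau_1$ commutes with $p_s$, so that
\[
\tr(\sigma_1\tau_1\mathcal Vf'_\delta(p_s))=\partial_s\tr(\sigma_1\tau_1f_\delta(p_s)),\qquad\tr(\sigma_1\tau_1f_\delta(p_0))=0 .
\]
It follows that
\[
\lim_{\alpha\to\infty}\frac{J(\delta\alpha)}\alpha=\frac1{4\pi}\int_{\rho^\perp=0}\tr(\sigma_1\tau_1f_\delta(p))\,dx_1d\xi_1 .
\]

As $\delta\to0$ we may replace $f_\delta$ by $\sgn$. In \eqref{eq:eig} we have $a\ge0$. So each of the two subspaces contributes $2$ to the trace on an interval of $\xi_1$ of length $2\sqrt{W_+}$, where $W_+=\max(W,0)$, and contributes $0$ elsewhere. By \eqref{eq:axis}, $W=4\sin^2(t/2)(1-y^2)$ with $y=2\cos(t/2)$. The limit is therefore
\[
\frac8{4\pi}\int_0^{4\pi/\sqrt3}\sqrt{W_+}\,dx_1=\frac2\pi\cdot\frac4{\sqrt3}\int_{-1}^1\sqrt{1-y^2}\,dy=\frac4{\sqrt3}.
\]
Combining this with \eqref{eq:dyadic} completes the proof.
\end{proof}

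We now estimate the terms in \eqref{eq:split} which depend on the eigenvalues near $0$.

\begin{prop}\label{p:rem}
There is an absolute constant $C_0$ such that, for every $m\ge1$,
\[
\av{h\tr(\mathscr M\varphi_m(H))}\le C_0\mathfrak a,\qquad
\lim_{\delta\to0}\av{h\tr1_{[-\delta,\delta]}(H)}\le C_0\mathfrak a .
\]
\end{prop}

\begin{proof}
Choose a Schwartz function $\phi\ge0$ with $\int\phi=1$, $\phi>0$ on $[-1,1]$, and $\supp\hat\phi\subset[-1,1]$. A suitable sum $\Psi=\sum_{n\in\ZZ}c_n\phi(\cdot-n)$, with rapidly decreasing $c_n\ge0$, satisfies
\[
\Psi(y)\ge\Big|1_{y>0}-\int_{-\infty}^y\phi\Big|,\qquad\Psi\ge1\text{ on }[-1,1].
\]
For $t>0$ put $g_t=\varphi_m*t\phi(t\,\cdot)$ and $g_t^+=|d\varphi_m|*\Psi(t\,\cdot)$. These are Schwartz functions whose Fourier transforms are supported in $[-t,t]$. The measure $|d\varphi_m|$ has mass $4$, with an atom of mass $2$ at $0$. Hence
\begin{equation}\label{eq:major}
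|\varphi_m-g_t|\le g_t^+,\qquad1_{[-1/t,1/t]}\le g_t^+,\qquad\int g_t^+=\frac4t\int\Psi .
\end{equation}

Fix $\eta>0$ and put $\tau=\frac13\min(t_\lambda,1/\eta)$. By \eqref{eq:area}, $\int\tau^{-1}d\mathcal L\le3\mathfrak a+C\eta$. Almost every point of $\Sreg$ has a complete orbit and differs from its mirror image. By Lusin's theorem there is a compact set $\mathcal K$ of such points, with $\nu(\Sreg\setminus\mathcal K)<\eta$, on which $\tau$ is continuous. Extend $\tau^{-1}|_{\mathcal K}$ to a continuous function $b\ge0$ on $T^*X$ with $\int b\,d\mathcal L\le3\mathfrak a+C\eta$.

Cover $\mathcal K$ by finitely many neighbourhoods $\Omega_j$ given by Lemma \ref{l:long}, centred at $\rho_j\in\mathcal K$ and with $t_j=\tau(\rho_j)$ in place of $t_0$. We take them so small that $b\ge1/(2t_j)$ on $\Omega_j$. Choose real $a_j\in C_c^\infty(\Omega_j)$ such that $a_0:=1-\sum_{j\ge1}a_j^2$ is non-negative and vanishes on $\mathcal K$. Then
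\begin{equation}\label{eq:part}
\sum_{j\ge1}t_j^{-1}\int a_j^2\,d\mathcal L\le6\mathfrak a+C\eta,\qquad\int a_0\,d\nu<\eta .
\end{equation}

With $A_j=a_j^w$, we have $I=\sum_{j\ge1}A_j^2+a_0^w+\mathcal O(h)$. By Proposition \ref{p:wegner}, the last two terms contribute at most $Cm\eta+o(1)$ to $h\tr(\mathscr M\varphi_m(H))$. Since $\mathscr M$ is a self-adjoint involution commuting with $H$, \eqref{eq:major} gives
\[
|\tr(\mathscr M(\varphi_m-g_{t_j})(H)A_j^2)|\le\tr(g^+_{t_j}(H)A_j^2).
\]
We apply the first statement of Lemma \ref{l:long} to $g_{t_j}$ and the second to $g_{t_j}^+$. By \eqref{eq:major} and \eqref{eq:part},
\[
\av{h\tr(\mathscr M\varphi_m(H))}\le\frac{6\mathfrak a}{\pi^2}\int\Psi+Cm\eta .
\]
Letting $\eta\to0$ proves the first claim.

For the second, take $\delta\le\min(1,\eta)$. Then $1_{[-\delta,\delta]}\le g^+_{t_j}$ for all $j$, and the same argument applies with $m=1$.
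\end{proof}

\section{Proofs of Theorems \ref{t:small}, \ref{t:gen} and \ref{t:area}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:area}]
We allow the absolute constant $C_0$ to change from line to line. The first line of \eqref{eq:split} and Propositions \ref{p:main} and \ref{p:rem} give, after letting $m\to\infty$,
\begin{equation}\label{eq:diff}
\av{\frac{n_+-n_-}{2\alpha}-\frac1{\sqrt3}}\le C_0\mathfrak a .
\end{equation}

Next fix $\delta>0$. At $k=0$ we have $E_{-j}=-E_j$, so $S(f_\delta)=0$. The operator $H$ on $L_k^2$ is unitarily equivalent to $H+k\sigma_1$ on $L^2_0$. Therefore
\[
S(f_\delta)=\int_0^k\tr_{L^2_{k'}}(\sigma_1f_\delta'(H))\,dk'=o(\alpha),
\]
by Lemma \ref{l:current}, Proposition \ref{p:wegner} and dominated convergence. The second line of \eqref{eq:split} now gives
\begin{equation}\label{eq:sum}
2|n_++n_-|\le\tr1_{[-\delta,\delta]}(H)+o(\alpha).
\end{equation}

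Suppose that $0$ is not an eigenvalue of $H$. Then $n_+$ even levels have moved up through $0$, and $-n_-$ odd levels have moved down, both numbers being counted with sign. Since $E^+_{-n}-E^-_n$ is non-increasing in $n\in\ZZ\setminus\{0\}$, $N$ lies between $n_+$ and $-n_-$. Allowing for a kernel, we obtain
\[
|N-\tfrac12(n_+-n_-)|\le\tfrac12|n_++n_-|+\dim\ker H .
\]
By \eqref{eq:sum}, the right hand side is at most $\frac54\tr1_{[-\delta,\delta]}(H)+o(\alpha)$. The theorem follows from \eqref{eq:diff} and the second part of Proposition \ref{p:rem}, on letting $\delta\to0$.
\end{proof}

Theorem \ref{t:area} also controls $\alpha_n(k)$. Suppose that $0<c<1/\sqrt3-C_0\mathfrak a$. Then there is $L$ such that every interval of length $L$ in $[1,\infty)$ contains a point with $N(\alpha,k)\ge c\alpha$. If $N(\alpha,k)\ge n$, then $E^+_{-n}-E_n^-$ is positive at $\alpha$ and non-positive at $0$, so $\alpha_n(k)\le\alpha$. Thus
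\[
\alpha_n(k)\le n/c+L\qquad\text{for all }n\ge1 .
\]
It remains to prove that $\mathfrak a=0$ in the setting of Theorem \ref{t:gen}, and that $\mathfrak a(\kappa,0)\to0$ as $\kappa\to0$.

\begin{proof}[Proof of Theorem \ref{t:gen}]
Fix $\kappa$. Consider the triples $(\rho,t,\epsilon)$ with $t>0$ and $\chi(x)\ne0$ for which
\[
F(\rho)=0,\qquad\exp(tH_F)\rho=\rho,\qquad\oint\xi\,dx=0 .
\]
They form a real analytic subset of an open set, and hence a countable union of connected analytic submanifolds. Take a smooth curve in one of these, and denote the derivative along it by a prime. The first variation of the action is
\[
0=\Big(\oint\xi\,dx\Big)'=\int_0^t\big(\langle\xi',\dot x\rangle-\langle x',\dot\xi\rangle\big)ds=\int_0^tdF(\rho')\,ds=-\epsilon'\int_0^t\partial_\epsilon F\,ds .
\]
By \eqref{eq:mono} the last integral is negative. So $\epsilon$ is constant on each of the submanifolds.

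For all other values of $\epsilon$, the set $\mathcal Z$ lies over $\{\chi=0\}$. It is then $\nu$-null, and $\mathfrak a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:small}]
Here $\epsilon=0$, $\kappa$ is small, and all constants are independent of $\kappa$. Over $\{\chi\neq0\}$ we have $d_\xi F\ne0$ on $\Sigma$, by the proof of Lemma \ref{l:sing}. So we can write $d\nu=d\nu_x\,dx$ and
\[
\mathfrak a(\kappa,0)=\int_XI_\kappa(x)\,dx,\qquad I_\kappa(x)=\int1_{\mathcal Z}\,t_F^{-1}\,d\nu_x .
\]
We apply the dominated convergence theorem.

{\em The mass of $\nu_x$.} In a fixed neighbourhood of $\Lambda$ we have $\Re Y\le0$, so $d^2\ge\beta^2+|W|^2$. Outside it, $|W|\ge|V|(3-|V|)\ge c|V|$, so $\beta\le|W|/2$ for small $\kappa$. In both cases $d\ge\beta$ and $d\ge|W|/2$. By \eqref{eq:polar}, with $c_0=(d-\beta)/|W|\in[0,1)$,
\begin{equation}\label{eq:mass}
\nu_x(\RR^2)=\frac12\int_{Q>d}\frac{d\theta}{\sqrt{Q^2-d^2}}
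\le\frac1{\sqrt{|W|d}}\int_{\cos2\theta>c_0}\frac{d\theta}{\sqrt{\cos2\theta-c_0}}\le\frac C{\sqrt{|W|d}} .
\end{equation}

{\em Periods.} Put $\varrho=\kappa+{\rm dist}(x,\Lambda)$. On $\Sigma$ we have $|\xi|\le\|T\|\le C\varrho$. Since $F$ is the determinant of a $4\times4$ matrix of norm $\mathcal O(\varrho)$, it follows that $|\nabla F|\le C\varrho^3$ and $|\nabla^2F|\le C\varrho^2$ on $\Sigma$.

Let $c$ be small. During the time $c\varrho^{-2}$ an orbit moves a distance $\mathcal O(c\varrho)$, and its velocity in phase space changes by less than half of its length. So the orbit cannot close up, and $t_F\ge c\varrho^{-2}$ (compare Yorke \cite{Yo}).

Near $x=0$ we have $d\ge c\varrho^2$ and $|W|\ge c|x|^2$. Hence \eqref{eq:mass} gives $I_\kappa\le C/|x|$ there. Elsewhere it gives $I_\kappa\le C/|W|\le C/|V|$. These bounds are integrable and independent of $\kappa$.

{\em Pointwise convergence.} Fix $x$ with $\chi(x)\ne0$. Then $W(x)\ne0$ and $|Y(x)|+\Re Y(x)>0$. We claim that, for any $t_1$ and all small $\kappa$, closed orbits which pass over $x$ and have period $t_F\le t_1$ have non-zero action. By \eqref{eq:mass}, this implies $I_\kappa(x)\to0$.

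With $G=\zeta^2-W$, formula \eqref{eq:F} reads
\[
F=|G|^2-2\kappa^2(|V|^2|\zeta|^2+\Re Y)+\kappa^4|V|^4 .
\]
So $G$ and $\nabla F$ are $\mathcal O(\kappa)$ on $\Sigma$. The orbit therefore stays within $\mathcal O(\kappa)$ of a point $\rho_*=(x,\pm\sqrt{W(x)})$, at which $G=0$. Along it,
\[
|G|^2=2\kappa^2(|Y(x)|+\Re Y(x))+\mathcal O(\kappa^3),\qquad dG_\rho(\rho-\rho_*)=G(\rho)+\mathcal O(\kappa^2).
\]
Consequently, for small $\kappa$,
\[
2\oint\xi\,dx=\int_0^{t_F}dF_\rho(\rho-\rho_*)\,ds=t_F\big(4\kappa^2(|Y(x)|+\Re Y(x))+\mathcal O(\kappa^3)\big)>0 .
\]
This proves the claim. Hence $\mathfrak a(\kappa,0)\to0$, and the theorem follows from Theorem \ref{t:area} and \eqref{eq:touch}.
\end{proof}

\end{document}
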